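# Mixing Times for Arbitrary Random Walks on Wreath Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and let $n$ be large. We show that every random walk on $G\wr S_n$ mixes as soon as three of its projections do, up to an absolute constant factor. They are the underlying shuffle on $S_n$, the motion of two labelled cards, and the walk on the abelianization. Nothing is assumed about the step distribution. It need not be symmetric, it may move every card, and the labels may be determined by the permutation. For solvable $G$ we prove the corresponding statement for the spectral gap of every symmetric walk.

## 1. Introduction and Summary.

Fill and Schoolfield (2001) reduced a large class of Markov chains on $G\wr S_n$ to random walks on symmetric groups. In their chains, each card that moves receives a fresh label, independent of everything else. They left open how to treat labels that depend on one another, even for the "paired shuffles" of Schoolfield (2002). We prove that, in total variation and up to an absolute constant, such a reduction holds for every random walk on $G\wr S_n$. Besides the walk on $S_n$, it involves only two chains of polynomial size.

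### 1.1. Mixing Times on $G\wr S_n$.

Place $n$ cards in the positions $[n]=\{1,\dots,n\}$, each bearing a label from $G$. An element $w=(c;\sigma)$ of $W=G\wr S_n$, with $c\in G^n$ and $\sigma\in S_n$, acts on pairs (position, label) by
$$w(x,h)=(\sigma x,\;c_xh).$$
Let $\mu$ be any probability measure on $W$, and let $w$ have law $\mu^{*t}$. Write $d_W(t)$ for its total variation distance from the uniform measure $U$. We compare it with three projections.

- **The shuffle.** $d_S(t)$ is the distance of $\sigma$ from uniform on $S_n$.
- **Two cards.** $d_2(t)$ is the largest distance of $(wu,wv)$ from uniform, over $u,v\in[n]\times G$ at different positions. This chain has $n(n-1)|G|^2$ states.
- **The abelianization.** $d_{\rm ab}(t)$ is the distance from uniform on $W/W'$, where $W'$ is the commutator subgroup. This chain records $\operatorname{sgn}\sigma$ and $\prod_x c_x$ modulo $G'$, so it has at most $2|G|$ states.

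For each of the four distances, let $t_\bullet(\delta)$ be the least $t\ge1$ with $d_\bullet(t)\le\delta$. The following earlier result is the uniform case of Corollary 2.8 of Fill and Schoolfield (2001).

**Theorem 1.1.** *Consider random transpositions in which the chosen cards receive fresh uniform labels, with $|G|\ge2$. If $t=\frac12n\log n+\frac14n\log(|G|-1)+\frac12an$ with $a>0$, then $d_W(t)\le be^{-a}$, where $b$ is universal.*

Later work has treated particular families, including signed reversals (Schoolfield, 2005), flip-transpose shuffles (Ghosh, 2021), riffle shuffles with flips (Pang, 2022) and coloured top-to-random shuffles (Feng, 2026). For nilpotent groups, mixing times have been compared with those of the abelianization; see Huang (2026). We know of no previous constant-factor reduction for arbitrary $\mu$ on $G\wr S_n$.

Our main result, Theorem 2.10, implies that for $n\ge n_0(G)$ and every $\mu$,
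$$M\le t_W(1/n)\le10^8M,\qquad M=\max\{t_S(1/n),\,t_2(1/n),\,t_{\rm ab}(1/n)\}.\tag{1.2}$$
It also bounds $t_W(1/4)$ in terms of $t_S(1/4)$, $t_{\rm ab}(1/4)$ and $t_2(1/n)$. Corollary 2.12 treats paired shuffles driven by an arbitrary shuffle.

The difficulty is that $c$ may be a function of $\sigma$. Conditioning on the successive permutations then leaves no randomness, so the labels must be mixed by what the product forgets about its factors. The proof has three stages.

1. We follow one card, given the trajectories of up to $3n/4$ others.
2. We pass from most of the positions to all of them.
3. We discard a set of small probability and bound every Fourier coefficient of what remains by a negative power of the dimension.

Conditioning on the trajectories of other cards is a known device; see Morris, Rogaway and Stegers (2009). The second stage is a variant of the boosting arguments of Gowers and Viola (2019) and Derksen, Lee and Viola (2024). The use of large dimensions goes back to Gowers (2008), among others. Jiang (2026) passes from part of a deck to the whole deck in a related way for the Thorp shuffle.

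Our constant is far too large to locate a cutoff. Section 2.3 shows that (1.2) fails for $L^2$ distance, and that it fails if $G$ may be arbitrarily large compared with $n$.

### 1.2. Spectral Gaps on $G\wr S_n$.

For symmetric $\mu$, let $\gamma_W,\gamma_S,\gamma_2,\gamma_{\rm ab}$ be the spectral gaps of the four chains. Caputo, Liggett and Richthammer (2010) proved that a walk on $S_n$ driven by transpositions has the gap of a single card. Analogues for special classes of measures on wreath products are due to Cesi (2020), Alon and Ghosh (2025), and Levhari and Puder (2026), among others. The next result is from Zhu (2026).

**Theorem 1.3.** *If $\mu$ is symmetric and supported on $G^n$ and the unlabelled transpositions, then $\gamma_W$ is the smaller of the gap of one unlabelled card and the gap of the induced chain on $G^n$.*

The last chain has exponentially many states. Alon–Ghosh (for $G=\mathbb Z_2$) and Zhu show that, up to duality, each of its nontrivial irreducible constituents is needed for an exact formula. In Section 3 we show that almost all of them can be dropped at the cost of a constant. If $G$ is solvable of derived length $\ell$ and $n\ge5$, then for every symmetric $\mu$,
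$$10^{-6\ell}\min\{\gamma_S,\gamma_2,\gamma_{\rm ab}\}\le\gamma_W\le\min\{\gamma_S,\gamma_2,\gamma_{\rm ab}\}.\tag{1.4}$$
The size of $G$ plays no role here. The closest analogue we know is the theorem of Lindenstrauss and Varjú (2016) for affine groups over prime fields. We have not proved such a bound for nonsolvable $G$.

### 1.3. Distances and Representations.

We write $\nu'*\nu$ for the law of $w'w$, where $w'\sim\nu'$ and $w\sim\nu$ are independent. Each of the four distances is nonincreasing and satisfies
$$2d_\bullet(t+t')\le2d_\bullet(t)\cdot2d_\bullet(t').\tag{1.5}$$

Let $\nu$ be a measure of mass at most $1$ on a finite group $H$, with density $f$ relative to the uniform measure. For an irreducible representation $\pi$ of dimension $d_\pi$, put $\hat\nu(\pi)=\sum_h\nu(h)\pi(h)$. Let $f_\pi$ be the projection of $f$ onto the span of the matrix entries of $\pi$. Then $\|f\|_2^2=\sum_\pi\|f_\pi\|_2^2$, and
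$$d_\pi\|\hat\nu(\pi)\|_{\rm op}^2\le\|f_\pi\|_2^2=d_\pi\|\hat\nu(\pi)\|_{\rm HS}^2\le d_\pi^2\|\hat\nu(\pi)\|_{\rm op}^2.\tag{1.6}$$
For vectors $a,b$ in any unitary representation of $H$, with isotypic components $a_\pi,b_\pi$, Schur orthogonality gives
$$\mathbb E_{h\in H}|\langle ha,b\rangle|^2\le\sum_\pi\|a_\pi\|^2\|b_\pi\|^2/d_\pi.\tag{1.7}$$

The irreducible representations $\Pi$ of $W$ are indexed by families of partitions $\lambda_\rho\vdash n_\rho$, where $\rho\in\operatorname{Irr}(G)$ and $\sum_\rho n_\rho=n$ (Ceccherini-Silberstein, Scarabotti and Tolli, 2014, Theorem 2.6.1). The constituents of $\Pi|_{G^n}$ are the products $\rho_1\otimes\dots\otimes\rho_n$ in which each $\rho$ occurs $n_\rho$ times. The dimension is
$$d_\Pi=\frac{n!}{\prod_\rho n_\rho!}\prod_\rho d_\rho^{\,n_\rho}d_{\lambda_\rho}.\tag{1.8}$$
There are at most $e^{C\sqrt n}$ such representations, where $C=C(G)$. For $n\ge5$, each has dimension $1$ or at least $n-1$.

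The multinomial coefficient in (1.8) is at least $2^{n-\max n_\rho}$. Also $\sum_{\lambda\vdash j}d_\lambda^{-1}$ is bounded uniformly in $j$ (Liebeck and Shalev, 2004, Theorem 1.1). Therefore
$$\sum_\Pi d_\Pi^{-1}\le C(G).\tag{1.9}$$

## 2. Mixing Times on $G\wr S_n$.

In this section $C$ denotes constants depending only on $G$, and $n$ is large in terms of $G$. Call a probability measure $\nu$ on $W$ *admissible* if its projection to $S_n$ is exactly uniform and its two-card distance is at most $1/n$. Until Theorem 2.10, $\nu$ is admissible.

### 2.1. A Class of Conditioned Chains.

A *frame* is a pair $s=(A,B)$ of disjoint subsets of $[n]$ with $|A|+|B|\le3n/4$. The other $m\ge n/4$ positions are *free*. Let $\Omega_s$ be the set of pairs (free position, label), and put $N=|\Omega_s|=m|G|$.

The *record* of $w=(c;\sigma)$ at $s$ is $(\sigma|_{A\cup B},\,c|_A)$. It determines the frame $\sigma s$. Let $P(w,s)$ be the permutation matrix of $w:\Omega_s\to\Omega_{\sigma s}$, with columns indexed by $\Omega_s$. For $w\sim\nu$, define
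$$K(w,s)=\mathbb E\,[\,P(w,s)\mid\text{the record of $w$ at $s$}\,].$$
This matrix is doubly stochastic. We write $J$ for any $N\times N$ matrix with all entries $1/N$.

Let $w_1,\dots,w_7$ be independent with law $\nu$, and let $\sigma_j$ be the permutation of $w_j$. Let $s_0$ be an independent uniform frame with prescribed sizes. Put $s_j=\sigma_js_{j-1}$ and $K_j=K(w_j,s_{j-1})$. Each $s_{j-1}$ is uniform and independent of $w_j$.

**Lemma 2.1.** *Let $L$ be a real matrix with rows indexed by $\Omega_{s_{j-1}}$, determined by $(s_0,w_1,\dots,w_{j-1})$. Let $L'$ be a real matrix with columns indexed by $\Omega_{s_j}$, determined by $(s_j,w_{j+1},\dots,w_7)$. If both always have Hilbert–Schmidt norm at most $1$, then*
$$\mathbb E\|L'(K_j-J)L\|_{\rm HS}^2\le Cn^{-1/2}.$$

*Proof.* Put $\Phi_s=\mathbb E[LL^{\sf T}\mid s_{j-1}=s]$ and $\Psi_s=\mathbb E[L'^{\sf T}L'\mid s_j=s]$. These are positive semidefinite, with trace at most $1$. Given $(s_{j-1},w_j)$, the matrices $L$ and $L'$ are independent. So the expectation equals
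$$\mathbb E\,\big\|\Psi_{\sigma s}^{1/2}\,(K(w,s)-J)\,\Phi_s^{1/2}\big\|_{\rm HS}^2,$$
where $s$ is uniform and $w\sim\nu$.

By Jensen's inequality, replacing $K$ by $P$ can only increase this. Since $P-J=(I-J)P(I-J)$, we may absorb the factors $I-J$ into $\Phi$ and $\Psi$. They remain positive semidefinite with trace at most $1$, and now have zero row sums. It remains to bound
$$\mathbb E\sum_{u,v\in\Omega_s}\Phi_s(u,v)\,\Psi_{\sigma s}(wu,wv).$$

First take $u,v$ at the same position $x$. Put $\varphi_s(x)=\sum_h\Phi_s((x,h),(x,h))$, and define $\psi_s$ likewise. Then $|\Phi_s(u,v)|\le\varphi_s(x)$. The pair $(\sigma s,\sigma x)$ is uniform, so $\mathbb E\,\psi_{\sigma s}(\sigma x)\le1/m$. These terms contribute at most $|G|^2/m$.

Now let $Y$ be the set of triples $(s,u,v)$ with $u,v\in\Omega_s$ at different positions, and let $R$ be the number of frames. The remaining terms equal $R^{-1}\langle\Phi,T\Psi\rangle$ in $\ell^2(Y)$, where $TF(y)=\mathbb E\,F(wy)$. Both $\Phi$ and $\Psi$ have squared norm at most $R$. We split $\ell^2(Y)$ into three orthogonal $W$-invariant subspaces.

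*Constants.* The entries of $\Phi_s$ sum to zero, and those with $u,v$ at the same position sum to at most $|G|^2$ in absolute value. The same holds for $\Psi_s$. So the constant components contribute at most $C/m^2$.

*Mean-zero functions of $(u,v)$ alone.* Here $T$ acts as the two-card transition matrix minus the uniform one. This difference has absolute row sums at most $2/n$ and absolute column sums at most $2$. Its norm is therefore at most $2n^{-1/2}$.

*Functions whose sum over $s$ vanishes for each $(u,v)$.* Let $F,F'$ be two such functions. Fix pairs $(u,v)$ and $(u',v')$, and let $E$ be the event that $\sigma$ carries the positions of $u,v$ to those of $u',v'$. It has probability $1/(n(n-1))$. Given $E$, the permutation $\sigma$ is uniform on a coset of $S_{n-2}$.

The group $S_{n-2}$ acts transitively on the frames that leave the positions of $u,v$ free, and a stabilizer contains a transposition. So the zero-sum functions on these frames contain neither the trivial nor the sign representation. All their constituents thus have dimension at least $n-3$. By (1.7),
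$$\mathbb E\Big[\mathbf 1_E\,\Big|\sum_sF(s,u,v)F'(\sigma s,u',v')\Big|\Big]\le\frac{\|F(\cdot,u,v)\|\,\|F'(\cdot,u',v')\|}{n(n-1)\sqrt{n-3}}.$$
The event $\{(wu,wv)=(u',v')\}$ is contained in $E$. Summing over both pairs and applying Cauchy–Schwarz gives
$$|\langle F,TF'\rangle|\le|G|^2(n-3)^{-1/2}\|F\|\,\|F'\|.$$
Adding all the contributions proves the lemma. $\square$

For an $N\times N$ matrix $M$, write $|M|=N^{-1}\sum_{u,v}|M(v,u)|$. Then $|M|\le\|M\|_{\rm HS}$. Multiplying $M$ on either side by a matrix with absolute row and column sums at most $2$ increases $|M|$ by a factor of at most $2$.

**Lemma 2.2.** *Suppose $|A|\le k$, and put $\theta=k/(n\log n)+n^{-1/40}$. Except with probability $Cn^{-1/3}$,*
$$|K_7\cdots K_1-J|\le C\theta^2.$$

*Proof.* Put $\Lambda=n^{1/20}$. Call an entry of $K_j$ *heavy* if it exceeds $\Lambda/N$, and obtain $L_j$ from $K_j$ by setting the heavy entries to zero. Then $\|L_j\|_{\rm HS}^2\le\Lambda$.

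We first show that little mass is removed. For a free position $x$, let $V_x$ be the set of positions reached from $x$ by a heavy entry. Then $|V_x|\le|G|N/\Lambda$. Let $Z$ count the free $x$ with $\sigma_jx\in V_x$. We have
$$|K_j-L_j|\le m^{-1}\,\mathbb E[Z\mid s_{j-1},\text{record}].$$
Put $b=|G|N/\sqrt\Lambda$. For a fixed family $(V_x)$ and a uniform bijection,
$$\mathbb E\,\Lambda^{Z/2}\le\sum_{i=0}^m\binom mi\frac{b^i}{m(m-1)\cdots(m-i+1)}\le e^b.$$

Given $s_{j-1}$ and the images of its non-free positions, $\sigma_j$ is a uniform bijection on the free positions. The family $(V_x)$ is then one of at most $|G|^k$ fixed families, one for each value of the recorded labels. Hence $\mathbb E\,\Lambda^{Z/2}\le|G|^ke^b$. By the inequalities of Jensen and Markov, except with probability $e^{-b}$,
$$|K_j-L_j|\le\frac{2(k\log|G|+2b)}{m\log\Lambda}\le C\theta.$$

Let $M=K_3K_2K_1-J=K_3(K_2-J)K_1$. Then
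$$|M|\le2|K_1-L_1|+2|K_3-L_3|+\|L_3(K_2-J)L_1\|_{\rm HS}.$$
By Lemma 2.1, the last term has second moment at most $C\Lambda^2n^{-1/2}=Cn^{-2/5}$. So $|M|\le C\theta$ except with probability $Cn^{-1/3}$. The same holds for $M'=K_7K_6K_5-J$.

Finally, $K_7\cdots K_1-J=M'K_4M$. Let $e$ be the vector of absolute row sums of $M$, and $e'$ the vector of absolute column sums of $M'$. Their entries are at most $2$, and
$$|M'K_4M|\le N^{-1}e'^{\sf T}K_4e=|M|\,|M'|+N^{-1}e'^{\sf T}(K_4-J)e.$$
Apply Lemma 2.1 with $L=e/(2\sqrt N)$ and $L'=e'^{\sf T}/(2\sqrt N)$. It shows that the last term is at most $n^{-1/20}\le\theta^2$, except with probability $Cn^{-2/5}$. $\square$

Put
$$D_k=\frac{k^3}{n^2\log n}+n^{0.96}.$$
For $X\in W$, let $f_s(X)$ be the probability under $\nu^{*7}$ of the record of $X$ at $s$, divided by its probability under $U$.

**Lemma 2.3.** *Let $X\sim\nu^{*7}$, and let $s=(A,B)$ be an independent uniform frame with prescribed sizes and $|A|\le k$. Then $f_s(X)\le e^{CD_k}$ except with probability $Cn^{-1/6}$.*

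*Proof.* Write $X=w_7\cdots w_1=(c;\sigma)$. Choose $B$ first, and then the elements $z_1,z_2,\dots$ of $A$ one at a time. Let $\mathcal F_i$ be generated by $B$, by $z_1,\dots,z_i$, and by the seven records obtained from $s_0=(\{z_1,\dots,z_i\},B)$. These $\sigma$-fields increase, and $Y_i=(\sigma z_i,c_{z_i})$ is $\mathcal F_i$-measurable.

Given $\mathcal F_{i-1}$, the $w_j$ are still independent, and $z_i$ is an independent uniform free position. So the law $q_i$ of $Y_i$ given $(\mathcal F_{i-1},z_i)$ is the column $(z_i,1)$ of $K_7\cdots K_1$. Here the matrices are formed from the frame $(\{z_1,\dots,z_{i-1}\},B)$. Denote their size by $N_i$.

Let $p_i$ be the law of $Y_i$ given only $B$, $\sigma|_B$, $z_1,\dots,z_i$ and $Y_1,\dots,Y_{i-1}$. Since $\sigma|_B$ is uniform,
$$f_s(X)=\prod_iN_i\,p_i(Y_i).$$
The partial products of $p_i(Y_i)/q_i(Y_i)$ form a nonnegative supermartingale. Therefore, except with probability $1/n$,
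$$\log f_s(X)\le\log n+\sum_i\xi_i,\qquad\xi_i=\log^+\big(N_i\,q_i(Y_i)\big)\in[0,\log(n|G|)].$$

Any probability vector $q$ on $N$ points satisfies
$$\sum q\log^+(Nq)\le(1+\log N)\sum|q-1/N|.$$
Thus $\mathbb E[\xi_i\mid\mathcal F_{i-1}]\le C\theta^2\log n$ whenever the conclusion of Lemma 2.2 holds at stage $i$. By Markov's inequality, that conclusion fails at no more than $n^{5/6}$ stages, except with probability $Cn^{-1/6}$.

By Chebyshev's inequality, $\sum_i(\xi_i-\mathbb E[\xi_i\mid\mathcal F_{i-1}])\le n^{3/4}$ except with probability $Cn^{-1/6}$. Outside these exceptional events,
$$\log f_s(X)\le C(k\theta^2+n^{5/6})\log n\le CD_k.\qquad\square$$

The next two lemmas pass from most of the positions to all of them.

**Lemma 2.4.** *Let $\nu_1,\dots,\nu_6$ be measures of mass at most $1$ on a finite group $H=H_0\times H_1\times H_2\times H_3$. Suppose that, for $i=1,2,3$, the marginal of each $\nu_j$ omitting $H_i$ has density at most $M$. Then the density of $\nu_6*\dots*\nu_1$ has squared $L^2$ norm at most $M^6|\operatorname{Irr}(H)|$.*

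*Proof.* Let $\pi=\pi_0\otimes\dots\otimes\pi_3$ be irreducible. Choose $i\in\{1,2,3\}$ with $d_{\pi_i}\le d_\pi^{1/3}$. Let $f$ be the density of $\nu_j$, and $f'$ its average over $H_i$.

Apply (1.6) on $H_i$ with the other coordinates fixed, and then average over those coordinates. This gives
$$\|f_\pi\|_2^2\le d_{\pi_i}^2\,\mathbb E f'^2\le d_\pi^{2/3}M.$$
Hence $\|\hat\nu_j(\pi)\|_{\rm op}^2\le Md_\pi^{-1/3}$. By (1.6) again, each $\pi$ contributes at most $M^6$ to the squared norm of the convolution. $\square$

**Lemma 2.5.** *Let $k\le n/5$ or $k=n$. For each $k$-subset $S$ of $[n]$, let $\mathcal B_S\subseteq W$ be an event depending only on $(\sigma,c|_S)$, with $U(\mathcal B_S)\le\beta$. If $X\sim\nu^{*42}$ and $S$ is uniform and independent of $X$, then*
$$\mathbb P(X\in\mathcal B_S)\le Cn^{-1/6}+e^{CD_k}\sqrt\beta.$$

*Proof.* Put $R_0=S$ if $k\le n/5$, and $R_0=\emptyset$ if $k=n$. Split the other positions uniformly at random into blocks $R_1,R_2,R_3$ of fixed, nearly equal sizes. Each has at least $n/4$ elements. For $i=1,2,3$, define the frame
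$$s^i=\big(S\setminus R_i,\ [n]\setminus(S\cup R_i)\big).$$

Write $X=X_6\cdots X_1$ with independent $X_j\sim\nu^{*7}$. Let $\mathcal R_j$ and $s^i_j$ be the images of the partition and of $s^i$ under $X_j\cdots X_1$. Let $E$ be the event that
$$f_{s^i_{j-1}}(X_j)\le e^{CD_k}\quad\text{for all }i\le3,\ j\le6.$$
By Lemma 2.3, $E$ fails with probability at most $Cn^{-1/6}$.

Condition on $\mathcal R_0,\dots,\mathcal R_6$. The $X_j$ remain independent. Number each block in increasing order, and keep only the labels of the cards that started in $S$. This turns $X_j$ into an element of $H=\prod_{i=0}^3H_i$, where $H_i=G\wr S_{|R_i|}$ if $R_i\subseteq S$ and $H_i=S_{|R_i|}$ otherwise. The identification respects composition.

The record of $X_j$ at $s^i_{j-1}$ consists precisely of $\mathcal R_j$ and the coordinates other than $H_i$. By admissibility, the image of a partition has the same law under $\nu^{*7}$ as under $U$. So the conditional marginal omitting $H_i$ has density $f_{s^i_{j-1}}$.

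Restrict each $X_j$ to its three inequalities in $E$. Lemma 2.4 then shows that the density of the product has $L^2$ norm at most $e^{CD_k}$, since $|\operatorname{Irr}(H)|\le e^{C\sqrt n}$.

The event $\mathcal B_S$ becomes a subset of $H$ of density $\beta'=U(\mathcal B_S\mid\sigma\mathcal R_0=\mathcal R_6)$. By Cauchy–Schwarz, the conditional probability of $E\cap\{X\in\mathcal B_S\}$ is at most $e^{CD_k}\sqrt{\beta'}$. Since $\mathcal R_6$ is uniform given $\mathcal R_0$, we have $\mathbb E\beta'\le\beta$. Jensen's inequality finishes the proof. $\square$

### 2.2. Convergence to Stationarity: Main Result.

Let $U'$ be the uniform measure on $W'$.

**Theorem 2.6.** *For every finite group $G$ there is $n_0(G)$ such that, for $n\ge n_0(G)$ and every admissible $\nu$,*
$$\big\|\nu^{*r}-\nu^{*r}*U'\big\|_{\rm TV}\le n^{-2},\qquad r=10^6.$$

*Proof.* Under $\nu^{*42}$ the permutation $\sigma$ is uniform. Let $p_\sigma$ be the conditional law of $c$.

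*Step 1: discarding concentrated parts.* For $c,z\in G^n$ and $S\subseteq[n]$, define
$$a_S(c,z)=\frac{\#\{x\in S:c_x=z_x\}}{|S|}-\frac1{|G|},\qquad B_\alpha(z)=\{c:|a_{[n]}(c,z)|\ge\alpha\}.$$
A *scale* is a power of $1/2$ lying in $[n^{-1/100},1]$.

Fix a scale $\alpha$. For each $\sigma$, as long as some $B_\alpha(z)$ has remaining $p_\sigma$-mass greater than $e^{-\alpha^3n/24}$, delete it. The set $\mathcal Z_\sigma$ of centres used has size at most $e^{\alpha^3n/24}$. Let $E_\alpha\subseteq W$ be the union of all the deleted sets.

To bound its mass, take $k=\lfloor\alpha n/5\rfloor\ge\alpha n/6$ and put
$$\mathcal B_S=\{(c;\sigma):|a_S(c,z)|\ge\alpha/2\text{ for some }z\in\mathcal Z_\sigma\}.$$
Hoeffding's inequality gives
$$U(\mathcal B_S)\le2e^{\alpha^3n/24-k\alpha^2/2}\le2e^{-\alpha^3n/24}.$$

For fixed $c,z$ and uniform $S$, the variable $a_S(c,z)$ has mean $a_{[n]}(c,z)$ and variance at most $1/(4k)$. Hence every element of $E_\alpha$ lies in $\mathcal B_S$ for at least half of all $S$. Also $\alpha^3n\ge n^{0.97}$, so $D_k=o(\alpha^3n)$ uniformly over the scales. Lemma 2.5 now gives $\nu^{*42}(E_\alpha)\le Cn^{-1/6}$.

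Let $E_*$ be the set where the density of $\nu^{*42}$ exceeds $e^{n/\sqrt{\log n}}$. Then $U(E_*)\le e^{-n/\sqrt{\log n}}$. Since $D_n=O(n/\log n)$, Lemma 2.5 with $k=n$ gives $\nu^{*42}(E_*)\le Cn^{-1/6}$.

Let $\nu^\circ$ be the restriction of $\nu^{*42}$ to the complement of $E_*$ and all the $E_\alpha$. Its mass is at least $1-n^{-1/7}$. Write its density as $f(c;\sigma)=|G|^np^\circ_\sigma(c)$. For all $\sigma$, all $z$ and all scales $\alpha$,
$$\|f\|_2^2\le e^{n/\sqrt{\log n}},\qquad p_\sigma^\circ(B_\alpha(z))\le e^{-\alpha^3n/24}.\tag{2.7}$$

*Step 2: Fourier coefficients.* We claim that
$$\|f_\Pi\|_2^2\le d_\Pi^{\,0.995}\quad\text{for every }\Pi\in\operatorname{Irr}(W).\tag{2.8}$$
Choose $\varepsilon\in(0,1/3)$ with $\varepsilon^{-1/400}\ge e^7|G|$. If $n_\chi<(1-\varepsilon)n$ for every one-dimensional $\chi\in\operatorname{Irr}(G)$, then $d_\Pi\ge2^{\varepsilon n}$ by (1.8). In that case (2.8) follows from the first bound in (2.7).

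Suppose instead that $n_\chi=n-k$, with $\chi$ one-dimensional and $k\le\varepsilon n$. Let $\mathcal I$ be the set of irreducible representations of $G^n$ with exactly $k$ factors different from $\chi$. For fixed $\sigma$, each matrix entry of $\Pi(c;\sigma)$ is a linear combination of matrix entries of members of $\mathcal I$. By (1.6) on $G^n$,
$$\|f_\Pi\|_2^2\le\mathbb E_\sigma\sum_{c,c'}p^\circ_\sigma(c)\,p^\circ_\sigma(c')\sum_{\pi\in\mathcal I}d_\pi\operatorname{tr}\pi(c^{-1}c').$$

For $h\in G$ we have $\sum_{\rho\ne\chi}d_\rho\operatorname{tr}\rho(h)=\chi(h)\,(|G|\mathbf 1_{h=1}-1)$. So the innermost sum has the same modulus as the coefficient of $\zeta^k$ in
$$\prod_x(1+\zeta b_x),\qquad b_x=|G|\mathbf 1_{c_x=c'_x}-1.$$
For $k=0$ this coefficient is $1$, which proves (2.8).

Let $k\ge1$, and put $\kappa=(k/n)^{0.99}$ and $a=a_{[n]}(c,c')$. On the circle $|\zeta|=\kappa/|G|$ we have $|1+\zeta b_x|\le\exp(b_x\operatorname{Re}\zeta+\kappa^2/2)$. Since $\sum_xb_x=|G|na$, Cauchy's estimate bounds the modulus of the coefficient by
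$$(|G|/\kappa)^k\exp\big(\kappa n|a|+\kappa^2n/2\big).$$

Now fix $c$ and sum over $c'$. The terms with $|a|$ below the smallest scale contribute at most $\exp(2\kappa n^{0.99})\le e^{2k}$ to $\sum_{c'}p^\circ_\sigma(c')e^{\kappa n|a|}$. By (2.7), the terms with $\alpha\le|a|<2\alpha$ contribute at most
$$\exp\big(2\kappa\alpha n-\alpha^3n/24\big)\le\exp\big(6\kappa^{3/2}n\big)\le e^{6k}.$$
Since also $\kappa^2n\le k$, we obtain
$$\|f_\Pi\|_2^2\le(2+\log_2n)\,(e^7|G|)^k\,(n/k)^{0.99k}\le(n/k)^{0.995k}.\tag{2.9}$$
The last step uses the choice of $\varepsilon$ and the inequality $(n/k)^k\ge n$. As $d_\Pi\ge\binom nk\ge(n/k)^k$, this proves (2.8).

*Step 3: convolution.* By (1.6) and (2.8), $\|\hat\nu^\circ(\Pi)\|_{\rm op}^2\le d_\Pi^{-1/200}$.

For a measure $\tau$ on $W$, let $\Delta(\tau)=\sum_w|\tau(w)-(\tau*U')(w)|$. Convolution with $U'$ keeps exactly the one-dimensional Fourier components. So Cauchy–Schwarz, (1.6) and (1.9) give
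$$\Delta\big((\nu^\circ)^{*1000}\big)^2\le\sum_{d_\Pi>1}d_\Pi^{2}\,d_\Pi^{-5}\le Cn^{-2}.$$
Restoring the discarded mass,
$$\Delta(\nu^{*42000})\le2000\,n^{-1/7}+C/n\le n^{-1/8}.$$

The measure $U'$ is a central idempotent. Hence $\Delta(\tau*\tau')\le\Delta(\tau)\Delta(\tau')$, and convolution with a probability measure does not increase $\Delta$. Since $16\cdot42000\le10^6$, the theorem follows. $\square$

**Theorem 2.10.** *Let $G$ be a finite group, let $n\ge n_0(G)$, and let $\mu$ be any probability measure on $G\wr S_n$. For every $\delta\in[1/n,1/4]$,*
$$\max\{t_S(\delta),\,t_{\rm ab}(\delta),\,t_2(\delta)\}\le t_W(\delta)\le10^8\max\{t_S(\delta),\,t_{\rm ab}(\delta),\,t_2(1/n)\}.$$

*Proof.* The lower bound holds because projection does not increase total variation distance.

Let $t$ be the maximum on the right, which we may assume finite, and put $\nu_0=\mu^{*24t}$. By (1.5) and the inequality $2\delta\le\sqrt\delta$, both $d_S(24t)$ and $d_{\rm ab}(24t)$ are at most $2^{-23}\delta$.

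Couple the permutation under $\nu_0$ optimally with a uniform permutation, and keep $c$ unchanged. This gives a measure $\tilde\nu$ with uniform projection to $S_n$ and $\|\tilde\nu-\nu_0\|_{\rm TV}\le2^{-23}\delta$. The measure $\nu=\tilde\nu*\nu_0$ is admissible: the factor $\tilde\nu$ makes its permutation uniform, and the factor $\nu_0$ makes its two-card distance at most $1/n$.

Put $r=10^6$ and $T=48rt$. Then $\|\mu^{*T}-\nu^{*r}\|_{\rm TV}\le2^{-23}r\delta\le\delta/8$. By Theorem 2.6,
$$d_W(T)\le\|\mu^{*T}-\mu^{*T}*U'\|_{\rm TV}+d_{\rm ab}(T)\le\frac\delta4+n^{-2}+\frac\delta8\le\delta.\qquad\square$$

### 2.3. Corollaries.

Throughout, $n\ge n_0(G)$, enlarged if necessary. The first corollary lifts any mixing bound on $S_n$ to $W$ using only the gaps of the two small chains.

**Corollary 2.11.** *If $\mu$ is symmetric and gives mass at least $1/2$ to the identity, then*
$$t_W(1/4)\le10^8\max\big\{t_S(1/4),\ \lceil5\gamma_2^{-1}\log n\rceil,\ \lceil\gamma_{\rm ab}^{-1}\log(8|G|)\rceil\big\}.$$

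*Proof.* A lazy symmetric chain with $M$ states and gap $\gamma$ is within $Me^{-\gamma t}$ of uniform at time $t$. Apply this in Theorem 2.10, with $n\ge|G|$. $\square$

We next define paired shuffles for an arbitrary shuffle. Draw $(\sigma,I)$ from any law, where $I$ is a set of fixed points of $\sigma$. Independently draw uniform $b_1,\dots,b_n\in G$. Put $c_x=b_x$ for $x\in I$, and $c_x=b_{\sigma x}b_x^{-1}$ otherwise. For a transposition, the two labels are multiplied by a uniform element and its inverse.

**Corollary 2.12.** *For every such walk, $t_W(1/n)$ is within an absolute constant factor of $\max\{t_S(1/n),\,t_{\rm ab}(1/n)\}$.*

*Proof.* Follow two cards for $t$ steps, and condition on all the pairs $(\sigma,I)$. Except with probability $d_S(t)+4/n$, both cards end outside their initial pair of positions. In that case each card has moved, so each label is uniform.

Moreover, at some step one of the cards moved to a position $z$ that neither of them occupied. Its multiplier at that step contains $b_z$, which appears in no multiplier of the other card. So the two labels are also independent.

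Thus $d_2(t)\le2d_S(t)+4/n$, and (1.5) gives $t_2(1/n)\le2t_S(1/n)$. Now apply (1.2). $\square$

Homogeneous spaces are covered as well. Suppose $\mu$ is bi-invariant under a subgroup $K\le S_n$, such as $S_j\times S_{n-j}$. Then $d_W$ and $d_S$ equal the distances for the induced chains on $W/K$ and $S_n/K$. So Theorem 2.10 reduces labelled Bernoulli–Laplace chains of this kind to unlabelled ones.

The following examples show that the form of Theorem 2.10 is necessary. In the first four, $G=\mathbb Z_2$.

1. *The abelianization is needed.* If $\mu$ is uniform on $\{\sum_xc_x=0\}$, then $t_S=t_2=1$ and $t_W=\infty$.
2. *One card is not enough.* Let $n$ be odd and let $\mu$ be uniform on $\{c_1=\dots=c_n\}$. The shuffle, the abelianization and any one card mix in one step, but $t_W=\infty$.
3. *The term $t_2(1/n)$ cannot be replaced by $t_2(1/4)$.* Let $\sigma$ be uniform and, independently, let the $c_x$ be independent bits of bias $1/100$. All three projections are within $1/4$ of uniform after one step. After $t$ steps the bias is $100^{-t}$, so $t_W(1/4)$ has order $\log n$.
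4. *There is no $L^2$ version.* Let $\mu$ be the average of $U$ and the uniform measure on $S_n$. The three projections reach $L^2$ distance $1/n$ in $O(\log n)$ steps. The full walk has $L^2$ distance $2^{-t}\sqrt{2^n-1}$.
5. *Some condition $n\ge n_0(G)$ is needed.* Let $G=\mathbb Z_p$ with $p>n$ prime, and let $c_x=a+bx$ with $a,b,\sigma$ independent and uniform. All three projections mix in one step. The support has $p^2n!$ elements, so $t_W(1/4)\ge n/3$ for large $p$.

## 3. Spectral Gaps on $G\wr S_n$.

In this section $\mu$ is symmetric and $n\ge5$. Let $G_0$ be an abelian normal subgroup of $G$, and put $\overline W=(G/G_0)\wr S_n$. Let $\gamma_{\overline W}$ be the gap of the projected walk, and set
$$\gamma=\min\{\gamma_{\overline W},\gamma_2,\gamma_{\rm ab}\}.$$
We may assume $\gamma>0$.

### 3.1. A Class of Almost Invariant Functions.

For $F:W\to\mathbb C$, put $\mathcal E(F)=\frac12\mathbb E|F(gw)-F(w)|^2$, where $g\sim\mu$ and $w\sim U$. Then $\operatorname{Var}F\le\mathcal E(F)/\gamma$ whenever $F$ factors through $\overline W$, through two cards, or through $W/W'$.

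The right translations $F^\tau(w)=F(w\tau)$ preserve $\mathcal E$ and commute with the transition operator. For a character $\rho=(\rho_1,\dots,\rho_n)$ of $G_0^n$, let
$$L_\rho=\{F:F^b=\rho(b)F\text{ for all }b\in G_0^n\}.$$
These spaces decompose $L^2(W)$, and right translation permutes them according to the conjugation action of $W$ on characters. The space $L_1$ consists of the functions on $\overline W$. Every other $L_\rho$ consists of functions of mean zero.

Call $F$ *$\eta$-good* if
$$|F|\le1,\qquad\|1-|F|\|_2\le\eta,\qquad\mathcal E(F)\le\eta^2\gamma.$$
Complex conjugation and right translation preserve this property. By the triangle inequality, the product of an $\eta$-good function and an $\eta'$-good function is $(\eta+\eta')$-good. If $F\in L_1$ is $\eta$-good with $\eta\le1$, then
$$|\mathbb EF|^2=\|F\|_2^2-\operatorname{Var}F\ge(1-\eta)^2-\eta^2=1-2\eta.\tag{3.1}$$

**Lemma 3.2.** *Let $F\in L_\rho$ be $\eta$-good with $\eta<1/8$, and let $K\le W$ fix $\rho$. Then there are a one-dimensional character $\lambda$ of $K$ and a function $\widetilde F\in L_\rho$ such that $\widetilde F^\tau=\lambda(\tau)\widetilde F$ for all $\tau\in K$, and*
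$$\|\widetilde F\|_2^2\ge1-4\eta,\qquad\|F-\widetilde F\|_2^2\le4\eta,\qquad\mathcal E(\widetilde F)\le\eta^2\gamma.$$

*Proof.* For $\tau\in K$, the function $F^\tau\overline F$ lies in $L_1$ and is $2\eta$-good. So $|\langle F^\tau,F\rangle|^2\ge1-4\eta$ by (3.1).

Average over $\tau$ and use (1.7). Since $\|F\|_2\le1$, some $K$-isotypic component $F_\lambda$ satisfies $\|F_\lambda\|_2^2/d_\lambda\ge1-4\eta>1/2$. Hence $d_\lambda=1$. Take $\widetilde F=F_\lambda=\mathbb E_{\tau\in K}\overline{\lambda(\tau)}F^\tau$. The bound on its energy follows from convexity. $\square$

### 3.2. The Spectral Gap: Main Result.

**Theorem 3.3.** *For every symmetric probability measure $\mu$ on $G\wr S_n$ with $n\ge5$,*
$$\gamma_W\ge10^{-6}\min\{\gamma_{\overline W},\gamma_2,\gamma_{\rm ab}\}.$$

*Proof.* Suppose not, and put $\eta=1/400$, so that $\gamma_W<\eta^2\gamma/2$. Some $L_\rho$ contains a mean-zero eigenfunction $f$ with $\|f\|_2=1$ and $\mathcal E(f)=\gamma_W$. Here $\rho\ne1$, because $\gamma_W<\gamma_{\overline W}$.

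The function $|f|$ lies in $L_1$ and has energy at most $\gamma_W$. Therefore
$$\|1-|f|\|_2^2=2(1-\mathbb E|f|)\le2\operatorname{Var}|f|\le\eta^2.$$
Projection onto the unit disc is $1$-Lipschitz, so $F=f/\max(1,|f|)\in L_\rho$ is $\eta$-good.

Suppose first that $W$ fixes $\rho$. Lemma 3.2 with $K=W$ gives a multiple of a one-dimensional character of $W$, with variance above $1/2$ and energy at most $\eta^2\gamma$. This contradicts $\gamma_{\rm ab}\ge\gamma$.

Suppose next that $W$ does not fix $\rho$. Either two coordinates of $\rho$ differ, or they all equal a character that $G$ does not fix. In both cases, after a right translation we may assume $\chi=\rho_1\overline{\rho_2}\ne1$. Then
$$F_{12}=F\,\overline{F^{(1\,2)}}\in L_{(\chi,\bar\chi,1,\dots,1)}$$
is $2\eta$-good. Apply Lemma 3.2 to $F_{12}$ with $K=G\wr\operatorname{Sym}\{3,\dots,n\}$, obtaining $\lambda$ and $\widetilde F$.

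If $\lambda$ is trivial, then $\widetilde F$ depends only on the positions and labels of cards $1$ and $2$. It has variance above $1/2$ and energy at most $4\eta^2\gamma$. This contradicts $\gamma_2\ge\gamma$.

If $\lambda$ is nontrivial, then it is also nontrivial on $K_1=G\wr\operatorname{Sym}\{4,\dots,n\}$, since $n\ge5$. Translating $F_{12}$ by elements of $\operatorname{Sym}\{1,2,3\}$ gives
$$F_{23}\in L_{(1,\chi,\bar\chi,1,\dots,1)},\qquad F_{13}\in L_{(\chi,1,\bar\chi,1,\dots,1)}.$$
These translations commute with $K_1$. So each of the three functions satisfies $\|F_{ij}^\tau-\lambda(\tau)F_{ij}\|_2\le2\sqrt{8\eta}$ for $\tau\in K_1$.

The product $H=F_{12}F_{23}\overline{F_{13}}$ lies in $L_1$, is $6\eta$-good, and satisfies
$$\|H^\tau-\lambda(\tau)H\|_2\le6\sqrt{8\eta}\qquad(\tau\in K_1).$$
Taking means and averaging over $\tau$ gives $|\mathbb EH|^2\le288\eta$. But (3.1) gives $|\mathbb EH|^2\ge1-12\eta$. Together these force $\eta\ge1/300$, a contradiction. $\square$

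### 3.3. Corollaries.

**Corollary 3.4.** *If $G$ is solvable of derived length $\ell$ and $n\ge5$, then (1.4) holds for every symmetric $\mu$.*

*Proof.* Apply Theorem 3.3 along the derived series of $G$. Passing to a quotient of $G$ cannot decrease $\gamma_2$ or $\gamma_{\rm ab}$. The upper bound holds because the three chains are projections of the walk. $\square$

**Corollary 3.5.** *Suppose in addition that every step of $\mu$ permutes the cards by the identity or by a transposition, with arbitrary changes to all the labels. Then*
$$10^{-6\ell}\min\{\gamma_2,\gamma_{\rm ab}\}\le\gamma_W\le\min\{\gamma_2,\gamma_{\rm ab}\}.$$

*Proof.* By the theorem of Caputo, Liggett and Richthammer (2010), $\gamma_S$ equals the gap of one unlabelled card, which is at least $\gamma_2$. $\square$
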